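\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\title{A direct proof of the topological classification of generating functions}
\author{Claude}
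\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Courte and Shende have classified the tame generating functions of a closed Legendrian in terms of their germs along the critical locus and their sheaves of spectra. Here we give a simpler proof. We extend the germ to a function with unwanted critical points, push these down by one repeated operation, and cut them off. The sheaf enters the operation through the Freudenthal suspension theorem. The argument needs no analysis of Reeb chord crossings, no parametrized Morse theory, and no invariance under Legendrian isotopy.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A classical way to present a Legendrian $\Lambda\subset J^1M$ is by a function $f:M\times\R^n\to\R$: one records $(x,\partial_xf,f)$ at the fiberwise critical points. The presentation is far from unique, even up to fibered diffeomorphism and the addition of quadratic forms, and one would like to know all of them.

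For germs along the critical locus the answer is due to Giroux \cite{Giroux} and Latour \cite{Latour}: such germs correspond to null-homotopies of the stable Gauss map. For functions defined on all of $M\times\R^n$ and controlled at infinity, the zero section was treated by Viterbo and Th\'eret \cite{Viterbo,Theret}, and the one-dimensional unknot by Jordan and Traynor \cite{JordanTraynor}.

The general case was settled by Courte and Shende \cite{CS}. Besides its germ, a tame generating function $f$ determines a sheaf of spectra $\s(f)$ on $M\times\R$, made from its sublevel sets. The germ and the sheaf determine the same microsheaf on $\Lambda$, so there is a commutative square of spaces
\begin{equation}\label{eq:main}
\begin{tikzcd}
\GF_\Lambda(M)^* \arrow[r,"\s"] \arrow[d] & \Sh^+_\Lambda(M;\S)^* \arrow[d]\\
\mu\GF_\Lambda(M)^* \arrow[r] & \mu\Sh^+_\Lambda(M;\S)^*.
\end{tikzcd}
\end{equation}
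The definitions are recalled in Sections~\ref{sec:GF} and~\ref{sec:Sh}. We give a new proof of the main theorem of \cite{CS}.

\begin{thmintro}[Courte--Shende]\label{thm:main}
For every manifold $M$ and every closed Legendrian submanifold $\Lambda\subset J^1M$, the square \eqref{eq:main} is a homotopy pullback.
\end{thmintro}

The original proof replaces $\Lambda$ by two copies which are born together and then move apart. A rotation of $T^*\R$ shows that this loses no information. Two nearby copies are compared with the bottom row of \eqref{eq:main}, by a theorem of Guillermou \cite{Guillermou} for sheaves and by a separate argument for functions. The copies then cross once for each Reeb chord. Between crossings one applies homotopy lifting theorems \cite{Chekanov,GKS}. At a crossing one develops two obstruction theories and compares them; the geometric one rests on parametrized Morse theory \cite{Igusa}.

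Let us describe what we do instead. We are given a germ $\phi:U\to\R$ with critical locus $\Sigma$, a sheaf $F$, and an isomorphism of their microlocalizations. Write $S(g)$ for the sheaf of a function $g$. After stabilizing, the isomorphism is represented by a morphism of sheaves $\alpha:S(\phi)\to F$. An explicit formula extends the germ to a function $g$, with extra critical points, which receives a morphism $\beta:F\to S(g)$. By Freudenthal's theorem, $\beta\alpha$ is stably induced by a level-preserving embedding of $U$ in the domain of $g$. Along this copy of $U$ we raise the critical values of $\Sigma$ by $\epsilon$, relative to the extra ones. A pushout square gives a new $\beta$, and we repeat. The point is that $\epsilon$ depends only on $(U,\phi)$. So after finitely many steps the extra critical values lie below $\Lambda$, and a second formula removes them. The construction works relative to a closed subset of the base, and applied to $M\times S^j$ it gives the theorem.

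Apart from Freudenthal's theorem, we use only foundational facts about sheaves, listed in Section~\ref{sec:recollections}. From \cite{CS} we take the definition of \eqref{eq:main}, and none of the results.

Several of the ideas have earlier sources. The plan of separating $\Lambda$ from auxiliary critical points is that of \cite{Guillermou,ACGK,CS}, and the change of variables in the appendix is from \cite{CS}. Our first formula is a variant of the doubling of a germ in \cite{ACGK}; see also \cite{Li}. Critical points beyond a given level are discarded in \cite{Kragh}. Lemma~\ref{lem:pushout} is a relative of the doubling triangle of \cite{Guillermou,KuoLi}, and Lemma~\ref{lem:tube} is a form of the rearrangement of critical values \cite{Milnor}. Section~\ref{sec:sato} combines Sato's triangle with the difference function familiar from generating family homology \cite{FuchsRutherford}.

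\section{Generating functions}\label{sec:GF}

\subsection{Tame and semi-local generating functions}

We write $p:M\times\R^n\to M$ for the projection and $u=(x,y)$ for a point of its source. Critical points and gradients are always fiberwise. A closed subset is \emph{proper} over a base if its projection to that base is proper. At a critical point $u$ of a function $g$, put $i_g(u)=(x,\partial_xg(u),g(u))\in J^1M$.

A smooth $f:M\times\R^n\to\R$ is \emph{tame} if, for some smooth $a:M\to(0,\infty)$ and some $K$ proper over $M$, the map $(p,f)$ restricts to locally trivial fibrations
\[
\{|f|\ge a\}\to\{|z|\ge a\},\qquad \{|f|\le a\}\setminus K\to\{|z|\le a\}.
\]
A \emph{semi-local generating function} for $\Lambda$ is the germ of a function $\phi$ along a compact set $\Sigma\subset M\times\R^n$, such that $\nabla\phi$ vanishes transversely with zero set $\Sigma$, and $i_\phi:\Sigma\to\Lambda$ is a diffeomorphism. If a function $g$ agrees with $\phi$ near $\Sigma$, we call its other critical points \emph{extra}. A \emph{generating function} for $\Lambda$ is such a $g$, defined on $M\times\R^n$, which is tame and has no extra critical points.

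The $j$-simplices of $\GF_\Lambda(M)^*$ and $\mu\GF_\Lambda(M)^*$ are the generating functions, respectively the semi-local ones, for $\Lambda\times\Delta^j$ over $M\times\Delta^j$. Here $n$ is even, and $f$ is identified with its stabilization $\sigma f=f+y_{n+1}y_{n+2}$.

\subsection{Complete functions}

It is more convenient to control the behavior at infinity by a vector field.

\begin{dfn}
A smooth $g:M\times\R^n\to\R$ is \emph{complete on} a subset $Y$ if, locally over $M$, there is a complete vertical vector field $X$ with $Xg\ge0$ everywhere, and with $Xg\ge1$ on $Y$ outside a set proper over the base. It is \emph{complete} if it is complete on $M\times\R^n$, and \emph{half-complete} if it is complete on $\{g\ge c\}$ for every $c\in\R$.
\end{dfn}

Any positive constant would do in place of $1$. Note that a complete vertical field stays complete when it is altered on a set proper over the base.

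\begin{lem}\label{lem:complete}
Completeness and half-completeness are preserved by adding to $g$ a function of $x$, a compactly supported function, or a nondegenerate quadratic form $Q$ in new variables. If $g$ is complete, there is a smooth family of fibered diffeomorphisms $(\Phi^s)_{s\in\R}$ such that $g\circ\Phi^s=g+s$ outside a set proper over $M\times\R_s$.
\end{lem}
\begin{proof}
In the first two cases, keep $X$ or cut it off on the support. In the third use $X+\nabla Q$, noting that $Q$ is bounded where $|\nabla Q|\le1$. For the last claim, slow down the local fields $X_i$ so that $X_ig=1$ outside proper sets. Take a partition of unity $(\lambda_i)$ on $M$, and let $\Phi^s$ be the composite, in a fixed order, of the flows of the $X_i$ for times $\lambda_i(x)s$.
\end{proof}

The following is proved in Appendix~\ref{app:tame}.

\begin{prop}\label{prop:tame}
A tame function is complete. If $g$ is complete, then $\sigma g$ is tame.
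\end{prop}

\section{Sheaves}\label{sec:Sh}

\subsection{Recollections}\label{sec:recollections}

Sheaves take values in spectra unless we say otherwise, and $[1]$ is suspension. Let $\tau$ be the cotangent coordinate dual to $z\in\R$. We identify $(x,\xi,z)\in J^1M$ with the ray spanned by $dz-\xi\,dx$ in $T^*(M\times\R)$. We use the six operations and the following facts. For (S1)--(S4) see \cite[Chapters 5--7]{KS} and \cite{GS}, and for spectral coefficients \cite{Volpe,RS,JT,KuoLi,KSZ}.

\begin{itemize}
\item[(S1)] If $dh_b\notin ss(F)$, then $\Gamma_{\{h\ge h(b)\}}(F)_b=0$. The microsupport of a cone lies in the union of the microsupports of the source and target. For $\pi$ non-characteristic, $ss(\pi^*F)\subset\pi^*ss(F)$. If $\pi$ is proper on the support of $G$, each covector in $ss(\pi_*G)$ pulls back, at some point of the fiber, to a covector in $ss(G)$.

\item[(S2)] If $G$ is a sheaf on $V\times\R$ with $ss(G)\subset\{\tau\ge0\}$, then restriction $\Gamma(V\times(-\infty,b),G)\to\Gamma(V\times(a,b),G)$ is invertible for $a<b\le\infty$.

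\item[(S3)] Tamarkin's category $\Sh^+(M)$ is the quotient of $\Sh(M\times\R)$ by the sheaves microsupported in $\{\tau\le0\}$. It is identified with the left orthogonal of these sheaves, which is the image of the convolution $-\star\S_{[0,\infty)}$. Objects of this image are microsupported in $\{\tau\ge0\}$.

\item[(S4)] Let $\mu\Sh$ be the sheafification on $J^1M$ of $\Omega\mapsto\Sh(M\times\R)/\{F: ss(F)\cap\Omega=\emptyset\}$, and $\mu\Sh_\Lambda$ the subsheaf of objects supported on $\Lambda$. Its stalks on $\Lambda$ are equivalent to the category of spectra. An object is \emph{simple} if its germs correspond to invertible spectra; its sheaf of endomorphisms is then $\S_\Lambda$.

\item[(S5)] On a manifold, a section of a sheaf over a closed subset is the same as a germ along it. Let $\mathcal L$ be a sheaf of spaces on a $d$-manifold whose stalks are nonempty and $(d-1)$-connected. Then every section of $\mathcal L$ over a closed subset extends, up to homotopy, to a global section.
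\end{itemize}
The last fact is \cite[7.1.5.6, 7.2.3.6]{HTT}; for the relative form, apply the latter to the fiber of $\mathcal L\to i_*i^*\mathcal L$ over the given section, where $i$ is the closed inclusion.

The space $\Sh^+_\Lambda(M;\S)^*$ consists of the simple sheaves which vanish for $z\ll0$ and whose nonzero microsupport is the cone over $\Lambda$.\footnote{It is equivalent to take objects of $\Sh^+(M)$ and constrain the microsupport only in $\{\tau>0\}$. The representative in (S3) then vanishes below $\Lambda$. Its microsupport has no nonzero covectors with $\tau=0$, since by involutivity these would form a set invariant under translation in $z$.} The space $\mu\Sh^+_\Lambda(M;\S)^*$ consists of the simple objects of $\mu\Sh_\Lambda(\Lambda)$. We write $\mu(F)$ for the microlocalization of $F$ along $\Lambda$. In both spaces, a family parametrized by a simplex or a manifold $B$ is an object for $\Lambda\times B$ over $M\times B$. The arrows of \eqref{eq:main} are defined by performing the constructions below over each $M\times\Delta^j$.

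\subsection{The sheaf of a function}

Let $q=p\times\id:M\times\R^n\times\R\to M\times\R$, so that $q_![n]$ is left adjoint to $q^*$. For $U\subset M\times\R^n$ open and $\phi:U\to\R$ continuous, put
\[
P(\phi)=q_!\S_{\{z<\phi\}}[n],\qquad P(U)=q_!\S_{U\times\R}[n],\qquad S(\phi)=q_!\S_{\{\phi\le z\}}[n].
\]
The first two are sheaves of fiberwise stable homotopy types; for instance
\[
P(\phi)_{(x,z)}=\Sigma^\infty_+\{y:\phi(x,y)>z\}.
\]
There is an exact triangle $P(\phi)\to P(U)\to S(\phi)$. The sheaf $S(\phi)$ lies in the left orthogonal of (S3), and is isomorphic to $P(\phi)[1]$ in $\Sh^+(M)$.

By a \emph{map} $\theta:\phi\to\psi$ we mean a continuous map over $M$ between the domains such that $\psi\circ\theta\ge\phi$. It carries superlevel sets to superlevel sets, so it induces morphisms $P(\theta)$ and $S(\theta)$, compatibly with homotopies through maps. For $w\in\R^l$ and $v\in\R^k$ there are natural isomorphisms
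\begin{equation}\label{eq:stab}
S(\phi-|w|^2)\cong S(\phi),\qquad S(\phi+|v|^2)\cong S(\phi)[k].
\end{equation}
The first is induced by $\iota(u)=(u,0)$. The second holds because the nonempty sublevel sets of $|v|^2$ are compact balls. To \emph{suspend} will mean to add $|v|^2$ to the functions under discussion, and to apply $[k]$ to the sheaves and morphisms.

\begin{lem}\label{lem:infinity}
Let $g$ be complete, and let $G$ be a sheaf which agrees with $\S_{\{z<g\}}$ or $\S_{\{g\le z\}}$ outside a set proper over $M\times\R$. Then $q_!G\to q_*G$ is invertible in $\Sh^+(M)$, and the direct image estimate of \textup{(S1)} holds for $q_!G$ in $\{\tau>0\}$.
\end{lem}
\begin{proof}
The diffeomorphism $(u,z)\mapsto(\Phi^z(u),z)$ commutes with $q$. Outside a proper set it pulls $\{z<g\}$ back to $\{0<g\}\times\R$. So, locally on $M\times\R$, we may assume that $G$ is independent of $z$ on $\{|y|>R\}$. Put $D=\{|y|\le R+1\}$. The fiber of $G\to G_D$ is independent of $z$, so it and its two direct images are microsupported in $\{\tau=0\}$. Finally, $q$ is proper on the support of $G_D$.
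\end{proof}

By definition $\s(f)$ is the image of $q_*\S_{\{f\le z\}}[n/2]$ in $\Sh^+(M)$. Thus $\s(f)=S(f)[-n/2]$, and we work with $S$ from now on. The nonzero microsupport of $\S_{\{g\le z\}}$, or of $\S_{\{z<g\}}$, is spanned by $d(z-g)$ along the graph. So for $g$ complete, the microsupport of $S(g)$ in $J^1M$ lies in the image of $i_g$.

\subsection{The microsheaf of a germ}\label{sec:caps}

Let $(\phi,\Sigma)$ be a semi-local generating function for $\Lambda$. A smooth function $\psi$ which agrees with $\phi$ near $\Sigma$ is \emph{clean} if $i_\psi$ sends no extra critical point into $\Lambda$. A \emph{cap} is a clean function, on a neighborhood of $\Sigma$, all of whose superlevel sets $\{\psi\ge c\}$ are compact. We set $\psi=-\infty$ outside its domain. Then $P(\psi)$ is a proper direct image, and (S1) applies to it.

Below any representative $\phi:U\to\R$ there is a cap. Indeed, let $\chi:U\to[0,1]$ equal $1$ near $\Sigma$, with compact support containing no extra critical points. Choose $\psi_0\le\phi$ with compact superlevel sets and equal to $\phi$ near $\supp\chi$. For small $s>0$ the function
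\begin{equation}\label{eq:cap}
\psi=\psi_0-s(1-\chi)
\end{equation}
has the same critical points as $\psi_0$, and the extra critical values are lowered by $s$. It is clean unless $s$ is a critical value of $\psi_0(x,y')-\phi(x,y)$, as a function of all three variables. By Sard's theorem almost every small $s$ will do. If we start instead from an extension $\psi_0$ of the germ which equals $-|y|^2$ for large $|y|$, we obtain a clean complete function.

\begin{lem}\label{lem:caps}
Let $\psi$ be a cap, and let $g\ge\psi$ be a cap or a clean complete function. Then $S(\psi)\to S(g)$ is microlocally invertible along $\Lambda$.
\end{lem}
\begin{proof}
In $\Sh^+(M)$ the cone is a shift of $q_!\S_{\{\psi\le z<g\}}$. The sheaf $\S_{\{\psi\le z<g\}}$ vanishes near $\Sigma\times\R$, and its nonzero microsupport is conormal to the two graphs. By (S1) and Lemma~\ref{lem:infinity}, only extra critical points contribute to the microsupport of the cone.
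\end{proof}

The caps form a cofiltered poset. So all the $\mu(S(\psi))$ and $\mu(S(g))$ are canonically one object $\mu(\phi)$. Up to the shift by $n/2$, this gives the bottom arrow of \eqref{eq:main} and the commutativity of the square.

A morphism $\alpha:S(\phi|_U)\to F$ induces $\mu(\alpha):\mu(\phi)\to\mu(F)$, by restriction to a cap. This is natural in $F$, local over $M$, and unchanged by shrinking $U$. It is also compatible with \eqref{eq:stab}. To see this, take a cap $\psi$ below a clean complete $g$, and a cap $\psi'\le\psi+Q$. In $S(\psi')\to S(\psi+Q)\to S(g+Q)$ the second arrow and the composite are microlocally invertible along $\Lambda$, hence so is the first.

\subsection{Morphisms and microlocal morphisms}\label{sec:sato}

Let $\phi:U\to\R$ have no extra critical points, and let $ss(F)\subset\{\tau\ge0\}$. Write $\pr:U\times\R\to U$ for the projection, $\gr:U\to U\times\R$ for the graph of $\phi$, and $j$ for the inclusion of $\{z<\phi\}$. Apply $\pr_*\to\gr^*$ to the triangle $\Gamma_{\{\phi\le z\}}q^*F\to q^*F\to j_*j^*q^*F$. On the third term this gives an isomorphism, by (S2) in the coordinate $z-\phi$. We obtain a morphism of exact triangles of sheaves on $U$:
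\begin{equation}\label{eq:sato}
\begin{tikzcd}
\mathcal S_F \arrow[r]\arrow[d] & \pr_*q^*F \arrow[r]\arrow[d] & \mathcal P_F \arrow[d,equal]\\
\mathcal V_F \arrow[r] & \gr^*q^*F \arrow[r] & \mathcal P_F.
\end{tikzcd}
\end{equation}
By adjunction, $\mathcal S_F(V)=\Hom(S(\phi|_V),F)$ and $\mathcal P_F(V)=\Hom(P(\phi|_V),F)$.

The sheaf $\mathcal V_F=\gr^*\Gamma_{\{\phi\le z\}}q^*F$ makes sense for any $F$. By (S1), its stalk at $u$ vanishes unless $u\in\Sigma$ and $i_\phi(u)\in ss(F)$. Hence $F\mapsto\mathcal V_F$ factors through a functor from $\mu\Sh$ to sheaves on $\Sigma\cong\Lambda$. For a cap $\psi$, the identity of a small neighborhood of $\Sigma$ gives a section of $\mathcal S_{S(\psi)}$ there, and so a \emph{tautological section} of $\mathcal V_{S(\psi)}$. Evaluating on it defines
\[
\ev:\mathcal Hom(\mu(\phi),\mu(F))\to\mathcal V_F.
\]
By naturality in $F$, the left vertical arrow of \eqref{eq:sato} sends $\alpha$ to $\ev(\mu(\alpha))$.

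\begin{lem}\label{lem:ev}
If $F\in\Sh^+_\Lambda(M;\S)^*$ and $\mu(F)\cong\mu(\phi)$, then $\ev$ is an isomorphism.
\end{lem}
\begin{proof}
By (S4), we must show that for $u=(x,y)\in\Sigma$ the tautological section gives an isomorphism $\S\to(\mathcal V_{S(\psi)})_u$. Replace $S(\psi)$ by $P(\psi)[1]$ and apply proper base change. The stalk becomes the sections, over the $y'$-fiber at $(x,y,\phi(u))$, of
\[
\Gamma_{\{\phi(x,y)\le z\}}\,\S_{\{z<\psi(x,y')\}}[n+1].
\]
By (S1), this sheaf vanishes at $y'$ unless $(x,y')$ is critical and $i_\psi(x,y')=i_\phi(u)$. As $\psi$ is clean, this means $y'=y$.

At that point we may replace $\S_{\{z<\psi\}}[1]$ by $\S_{\{\psi\le z\}}$. The stalk is thus the local stable cohomotopy, shifted by $n$, of the pair
\[
\big(\{\phi(x,y')\le z\},\ \{\phi(x,y')\le z<\phi(x,y)\}\big).
\]
The tautological section is the unit of the adjunction between $q_![n]$ and $q^*$, which is given by the Thom class of the diagonal. In other words, it is pulled back from the generator for $(\R^n,\R^n\setminus0)$ by the map $y-y'$. We claim that this map of pairs is locally a homotopy equivalence.

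Write $\phi(x,y)-\phi(x,y')=(y-y')\cdot\zeta$ with $\zeta$ smooth and equal to $\nabla\phi$ on the diagonal. By transversality, $y-y'$ and $\zeta$ are part of a coordinate system, and $t=z-\phi(x,y')$ is another coordinate. The pair becomes $(\{t\ge0\},\{0\le t<(y-y')\cdot\zeta\})$. The fibers of $y-y'$ on its two members are nonempty and convex, over $\R^n$ and $\R^n\setminus0$ respectively. The claim follows.
\end{proof}

\begin{lem}\label{lem:connective}
Under the same hypotheses, the stalks of $F$ are connective.
\end{lem}
\begin{proof}
Almost every $x\in M$ is a regular value of $\Lambda\to M$ over which the sheets of the front have distinct heights. Over such an $x$, the stalk of $F$ is zero for $z\ll0$. At a point $b$ of a sheet $z=h(x)$ it changes by an extension with $\Gamma_{\{z\ge h\}}(F)_b$. This spectrum depends only on $\mu(F)\cong\mu(\phi)$. By the Morse lemma and \eqref{eq:stab} it is $\S[i]$, where $i\ge0$ counts the positive eigenvalues of the Hessian of $\phi$. So these stalks are connective.

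For an arbitrary $b\in M\times\R$, choose in a chart a nearly vertical line through $b$, almost all of whose points lie over such $x$; this is possible by Fubini's theorem. As $\Lambda$ is compact, the line is non-characteristic and the restriction of $F$ to it has nonnegative microsupport. By (S2), $F_b$ is the colimit of the stalks along any sequence in the line which decreases to $b$. It is therefore connective.
\end{proof}

\section{The pushing trick}\label{sec:pushing}

In this section $\phi:U\to\R$ represents a semi-local generating function for $\Lambda$ and has no extra critical points. Fix a compactly supported $\chi:U\to[0,1]$ equal to $1$ near $\Sigma$. Then fix $\epsilon>0$ so small that
\begin{equation}\label{eq:epsilon}
\epsilon|\nabla\chi|\le\tfrac12|\nabla\phi|,\qquad \Lambda\cap(\Lambda+s)=\emptyset\ \text{ for }0<s\le\epsilon,
\end{equation}
where $\Lambda+s$ is the translate in the $z$-direction. \emph{The same $\epsilon$ serves after suspension}: replace $\chi$ by $\chi(u)\chi'(v)$, where $\chi':\R^k\to[0,1]$ has compact support, equals $1$ near $0$, and satisfies $\epsilon|\nabla\chi'|\le|v|$.

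\subsection{A pushout square}

Let $e:M\to[0,\epsilon]$ be smooth, and let $T_e$ translate sheaves downwards by $e$, so that $T_eS(\phi)=S(\phi-e)$. Convolution with $\S_{\{z\ge-e\}}\to\S_{\{z\ge0\}}$ gives a natural morphism $T_eF\to F$ on $\Sh^+(M)$. For $F=S(\phi)$ it is induced by the identity of $U$, so it factors through $S(\phi-e+e\chi)$.

\begin{lem}\label{lem:pushout}
Let $F\in\Sh^+_\Lambda(M;\S)^*$, and let $\alpha:S(\phi)\to F$ have $\mu(\alpha)$ invertible. Write $\alpha'$ for its restriction to $S(\phi-e+e\chi)$. Then
\[
\begin{tikzcd}
S(\phi-e)\arrow[r]\arrow[d,"T_e\alpha"'] & S(\phi-e+e\chi)\arrow[d,"\alpha'"]\\
T_eF\arrow[r] & F
\end{tikzcd}
\]
is a pushout.
\end{lem}
\begin{proof}
The stalks of the total cofiber over $x$ depend on $e$ only through $e(x)$. So we may take $e$ constant and positive. The cone of the top row is a shift of the direct image of $\S_{\{\phi-e\le z<\phi-e+e\chi\}}$, which has compact support. Both functions have critical set $\Sigma$, by \eqref{eq:epsilon}. Hence the cones of both rows are microsupported in $\Lambda\sqcup(\Lambda-e)$, and it is enough to check the claim microlocally along these two Legendrians.

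The top cone does not change if we replace $\phi$ by a cap $\psi\le\phi$ equal to $\phi$ near $\supp\chi$. Using \eqref{eq:cap} with a larger cutoff function, choose $\psi$ so that the images of its extra critical points avoid $\Lambda+e$ as well. Then $\psi-e+e\chi$ is also a cap. Along $\Lambda$, the left column vanishes and the right arrow is $\mu(\alpha)$. Along $\Lambda-e$, the right column vanishes and the left arrow is the translate of $\mu(\alpha)$.
\end{proof}

\subsection{From morphisms to embeddings}

Let $Z\supset\Sigma$ be closed in $U$. We say that two morphisms \emph{agree near $Z$} if they are defined and homotopic on $S(\phi|_{U'})$ for some neighborhood $U'$ of $Z$.

\begin{lem}\label{lem:realize}
Let $g:M\times\R^n\times\R^l\to\R$ be smooth, with $g\circ\iota=\phi$ near $Z$. Let $\gamma:S(\phi)\to S(g)$ agree with $S(\iota)$ near $Z$. After suspending, and subtracting from $g$ the squares of some new variables, there is an injective immersion $\Theta$ over $M$, from $U$ to the domain of $g$, such that
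\[
g\circ\Theta=\phi,\qquad \Theta=\iota\text{ near }Z,\qquad S(\Theta)\simeq\gamma.
\]
\end{lem}
\begin{proof}
\emph{Step 1: suspension.} Suspend with $k=\dim U+3$, and multiply $U$, $U'$ and $Z$ by $\R^k$. Now $\dim U=2k-3$. The suspension has two effects.

First, each fiberwise superlevel set $Y$ of $g$ is $(k-2)$-connected. Indeed $Y\cap\{v\ne0\}\simeq S^{k-1}$, and $\{v=0\}$ has codimension $k$.

Second, the restriction of $P(\phi)\to P(U)$ to the half-space $\{v_1>0\}$ is invertible. This gives a splitting $P(\phi)\cong P(U)\oplus S(\phi)[-1]$, natural for maps which are the identity on the factor $\R^k$. Likewise $P(g)\cong\S\oplus S(g)[-1]$, where $\S$ is the constant sheaf. The sum of the augmentation $P(U)\to\S$ and $\gamma[-1]$ is a morphism $\tilde\gamma:P(\phi)\to P(g)$ over $\S$. On $U'$ it is homotopic over $\S$ to $P(\iota)$.

\emph{Step 2: making the inequality strict.} Let $Z'\subset U'$ be a neighborhood of $Z$ which is closed in $U$. Choose a small smooth function $\rho\ge0$ on $U'$ with zero set $Z'$, and put $\theta_0(x,y)=\iota(x,y+\rho^2\nabla\phi)$. Then
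\begin{equation}\label{eq:gap}
g\circ\theta_0-\phi=\rho^2\int_0^1\nabla\phi(x,y+t\rho^2\nabla\phi)\cdot\nabla\phi(x,y)\,dt,
\end{equation}
and the integral is positive off $\Sigma$ if $\rho$ is small enough. So $\theta_0$ is a map $\phi|_{U'}\to g$, homotopic to $\iota$, with $g\circ\theta_0>\phi$ off $Z'$.

\emph{Step 3: extension.} Consider two sheaves of spaces on $U\setminus Z'$. The first, $\mathcal M$, assigns to $V$ the space of continuous $\theta:V\to M\times\R^{n+l}$ over $M$ with $g\circ\theta>\phi$. It is a sheaf because homotopies glue by partitions of unity, see \cite[Section 7.1.3]{HTT}. The inequality is an open condition, so the stalk at $u=(x,y)$ is equivalent to $Y_u=\{g(x,\cdot)>\phi(u)\}$.

The second, $\mathcal N$, assigns to $V$ the space of morphisms $P(\phi|_V)\to P(g)$ over $\S$. Away from $\Sigma$ the sheaves $\mathcal V$ vanish. So by the bottom row of \eqref{eq:sato}, $\mathcal N_u$ is the fiber over $1$ of $\Omega^\infty\Sigma^\infty_+Y_u\to\Omega^\infty\S$. After choosing a base point, the morphism $\mathcal M\to\mathcal N$, $\theta\mapsto P(\theta)$, is therefore given on stalks by the canonical map
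\[
Y_u\to\Omega^\infty\Sigma^\infty Y_u.
\]
By Freudenthal's theorem this map is $(2k-3)$-connected, so its fibers are $(\dim U-1)$-connected.

Apply (S5) to the sheaf of lifts of $\tilde\gamma$ to $\mathcal M$, starting from the lift $\theta_0$ on the trace of a closed neighborhood of $Z'$. We obtain a map $\theta:\phi\to g$ which equals $\theta_0$ near $Z'$, satisfies $g\circ\theta>\phi$ off $Z'$, and has $P(\theta)\simeq\tilde\gamma$. Thus $S(\theta)\simeq\gamma$. By approximation we may take $\theta$ smooth.

\emph{Step 4: embedding.} By \eqref{eq:gap}, the function $d=\sqrt{g\circ\theta-\phi}$ is smooth. Fix an embedding $E$ of $\R^n$ in the unit sphere of $\R^{n+1}$. Replace $g$ by $g-|w'|^2$, with $w'\in\R^{n+1}$, and put
\[
\Theta(u)=\big(\theta(u),\,d(u)E(y)\big).
\]
Then $g\circ\Theta=\phi$, and scaling the second component gives $S(\Theta)\simeq\gamma$. On $Z'$ the second component vanishes, and $\theta$ agrees with $\iota$ to first order. Off $Z'$ the second component is nonzero, and its direction recovers $y$. So $\Theta$ is an injective immersion.
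\end{proof}

\subsection{Moving the critical values}

\begin{lem}\label{lem:tube}
Let $\Theta$ be as above, and suppose that $g=\phi-|w|^2$ near $\Sigma\times0$. There is a compactly supported function $\tilde\chi\ge0$, equal to $1$ near $\Sigma\times0$ and to $0$ near the extra critical points, such that $\tilde\chi\circ\Theta\ge\chi$ and $g+e\tilde\chi$ has the same critical points as $g$.
\end{lem}
\begin{proof}
On a relatively compact neighborhood of $\supp\chi$, the map $\Theta$ is an embedding. Write the points of a fiberwise tubular neighborhood as $\Theta(u)+\xi$, with $\xi$ normal and $|\xi|<\delta$. Put $\tilde\chi=\chi(u)\,b(|\xi|/\delta)$, where $b$ is nonincreasing, equal to $1$ near $0$ and to $0$ near $1$. We show that, for small $\delta$ and any $e$ with values in $[0,\epsilon]$, the only critical points of $g+e\tilde\chi$ in the tube over $\supp\chi$ are those of $\Sigma\times0$. The case $e=0$ then shows that this tube avoids the extra critical points.

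Over a small open neighborhood $V$ of $\Sigma$ the function is $\phi(u)-|\xi|^2+e\,b(|\xi|/\delta)$, and the claim is clear. Elsewhere, lift $\nabla\phi$ to a vertical field $X$ on the tube which preserves $|\xi|$, using a metric connection. By \eqref{eq:epsilon},
\[
X(g+e\tilde\chi)\ge Xg-\tfrac12|\nabla\phi|^2.
\]
Along $\xi=0$ we have $Xg=|\nabla\phi|^2$, because $g\circ\Theta=\phi$. As $\supp\chi\setminus V$ is compact, the right side is positive over this set once $\delta$ is small.
\end{proof}

\section{The extension problem}\label{sec:extension}

\subsection{The main statement}

Let $A\subset M$ be closed. Let $\phi:M\times\R^n\to\R$ be a smooth function whose germ along $\Sigma$ is a semi-local generating function for $\Lambda$. Assume that over a neighborhood of $A$ it is complete and has no extra critical points.

\begin{dfn}
A \emph{marking} of $F\in\Sh^+_\Lambda(M;\S)^*$ consists of an isomorphism $m:\mu(\phi)\to\mu(F)$ and, over a neighborhood of $A$, an isomorphism $\alpha_A:S(\phi)\to F$ together with a homotopy $\mu(\alpha_A)\simeq m$.
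\end{dfn}

Markings pass to stabilizations by \eqref{eq:stab}. If a generating function $f$ for $\Lambda$ equals $\phi$ near $\Sigma$ and over a neighborhood of $A$, then $S(f)$ has a tautological marking.

\begin{thm}\label{thm:extension}
Let $F$ be marked. For some $k$ there are a generating function $f$ for $\Lambda$, equal to $\sigma^k\phi$ near $\Sigma\times0$ and over a neighborhood of $A$, and an isomorphism of marked sheaves $F[k]\cong S(f)$.
\end{thm}

The proof occupies the rest of this section. Choose closed sets $A_1,A_2$ with $A\subset\operatorname{int}A_1$ and $A_1\subset O:=\operatorname{int}A_2$, such that all the data given near $A$ are defined near $A_2$. Write $\phi_U$ for the restriction of $\phi$ to $U$.

\subsection{From a marking to a morphism}

\begin{lem}\label{lem:alpha}
After suspending, there are a neighborhood $U$ of $\Sigma\cup p^{-1}(A_2)$ with no extra critical points, and a morphism $\alpha:S(\phi_U)\to F$ which induces the marking up to homotopy. In particular $\mu(\alpha)$ is invertible, and $\alpha$ is invertible over $O$.
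\end{lem}
\begin{proof}
Suspend with $k=\dim M+1$. By Lemma~\ref{lem:connective}, the stalks of $F$ are now $k$-connective. The stalks of both middle terms of \eqref{eq:sato} are stalks of $F$; for the upper one this follows from (S2), since $F$ is locally constant for $z\gg0$. So the fiber of $\mathcal S_F\to\mathcal V_F$ has $(k-1)$-connective stalks.

Consider on $\Sigma$ the sheaf of lifts of $\ev(m)$ to $\mathcal S_F$. Its stalks are nonempty and $(\dim\Sigma-1)$-connected. The rest of the marking is a section of it over $\Sigma\cap p^{-1}(A_2)$, which extends to $\Sigma$ by (S5). Gluing with $\alpha_A$ gives a section $\alpha$ of $\mathcal S_F$ over the closed set $\Sigma\cup p^{-1}(A_2)$, hence over a neighborhood $U$. By Lemma~\ref{lem:ev} it induces the given marking.
\end{proof}

For this $U$, choose $\chi$ and $\epsilon$ as in \eqref{eq:epsilon}. Choose smooth $\ell_1,\ell_2,\ell_3:M\to[0,1]$ such that
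\[
\ell_1=0\text{ near }A_1,\qquad \ell_i=1\text{ near }\supp\ell_{i+1},\qquad \ell_3=1\text{ near }M\setminus O.
\]
Put $e=\epsilon\ell_1$ and $Z=\Sigma\cup p^{-1}(A_1)$. We keep this notation after further suspensions, which do not change $\epsilon$.

\begin{dfn}
A \emph{partial solution} is a smooth function $g:M\times\R^n\times\R^l\to\R$ with a morphism $\beta:F\to S(g)$, such that:
\begin{itemize}
\item[(a)] $g=\phi-|w|^2$ near $\Sigma\times0$ and over $\{\ell_1=0\}$, and $\beta\alpha$ agrees with $S(\iota)$ near $Z$;
\item[(b)] $g$ is half-complete, and over $M\setminus\supp\ell_2$ it is complete and has no extra critical points;
\item[(c)] the extra critical values of $g$ are bounded above.
\end{itemize}
\end{dfn}

\subsection{A first partial solution}

\begin{lem}\label{lem:start}
A partial solution exists.
\end{lem}
\begin{proof}
Choose a smooth nondecreasing $b:\R\to\R$ which vanishes near $(-\infty,0]$, is a multiple of $w^3$ for $w\ge1$, and has $b'(w)\ge2w$ for $w\ge\min(\sqrt\epsilon,\frac14)$. Then $b'-2w\ge-\frac12$ everywhere, and $b-w^2\ge-\epsilon$ for $w\ge0$. Put
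\[
g(u,w)=\phi(u)-w^2+\ell_2(x)\,b(w)+\ell_3(x)\,(1-\chi(u))\,w.
\]
The first half of (a) and the second half of (b) are clear.

Let $W=\{|\partial_wg|<\frac12\}$. On $W$ we have $w\ge-\frac14$ and $\ell_2b'\le2w+\frac12$. For $w\ge1$ we have $b=wb'/3$, so $g-\phi\le-w^2/3+7w/6$ there. Thus on $W$ the function $g-\phi$ is bounded above, and tends uniformly to $-\infty$ as $|w|\to\infty$. Moreover, over $\{\ell_3=1\}$ the points of $W$ have $u\in\supp\chi$. Over $O$, the $y$-gradient of $g$ is nonzero off $\supp\chi$. So every critical point has $u\in\supp\chi$, and (c) follows.

Near a point of $O$, let $X$ be a field showing that $\phi$ is complete, cut off so as to vanish near $\supp\chi$. Near a point of $M\setminus O$, let $X=0$. The field $X+\tanh(\partial_wg)\,\partial_w$ is complete, and the derivative of $g$ along it is
\[
X\phi+\partial_wg\,\tanh(\partial_wg)\ge0.
\]
This is bounded below by a positive constant, except at points of $W$ with $u$ in a set proper over the base. At those points a lower bound on $g$ bounds $w$, locally over $M$. So $g$ is half-complete.

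It remains to construct $\beta$. We have $g\circ\iota=\phi$, and $e(1-\chi)$ vanishes near $Z$. So it suffices to factor $S(\iota):S(\phi_U-e+e\chi)\to S(g)$ through $\alpha'$, that is, to show that it is null on the fiber $N$ of $\alpha'$. By Lemma~\ref{lem:pushout}, $N$ is also the fiber of $T_e\alpha$. Hence $N$ is supported over $M\setminus O$, and the morphism $N\to S(g)$ passes through $S(\phi_U-e)$. It is therefore enough to show that $S(\phi_U-e)\to S(g)$ is null over the interior of $\{\ell_2=1\}$, which contains $M\setminus O$.

Over that set put $\underline g(u,w)=\inf_{w'\ge w}g(u,w')$. This function is continuous, nondecreasing in $w$, and tends to $+\infty$ with $w$. Its sublevel sets meet each $w$-line in a closed half-line, so $S(\underline g)=0$. Also $\underline g(u,0)\ge\phi(u)-\epsilon$, and $e=\epsilon$ here. So $\iota$ factors as $\phi_U-e\to\underline g\to g$.
\end{proof}

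\subsection{The inductive step}

\begin{lem}\label{lem:step}
Given a partial solution, after suspending there is another whose extra critical values are those of the first, lowered by $\epsilon$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:realize} to $\gamma=\beta\alpha$, and then Lemma~\ref{lem:tube}. Put
\[
g'=g-e+e\tilde\chi.
\]
This function has the same critical points as $g$. It equals $g$ near $\Sigma\times0$ and over $\{\ell_1=0\}$. It equals $g-\epsilon$ near the extra critical points, since they lie over $\supp\ell_2$. It satisfies (b) by Lemma~\ref{lem:complete}.

The identity is a map $g-e\to g'$, and $\Theta$ is a map $\phi_U-e+e\chi\to g'$. This gives two morphisms
\[
T_eF\xrightarrow{T_e\beta}S(g-e)\to S(g'),\qquad S(\phi_U-e+e\chi)\xrightarrow{S(\Theta)}S(g').
\]
They are homotopic on $S(\phi_U-e)$, because $\beta\alpha\simeq S(\Theta)$. Lemma~\ref{lem:pushout} provides $\beta':F\to S(g')$ with $\beta'\alpha'\simeq S(\Theta)$. Near $Z$ we have $\alpha'=\alpha$ and $\Theta=\iota$, so (a) holds.
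\end{proof}

\subsection{Proof of Theorem~\ref{thm:extension}}

Fix $c$ with $\Lambda\subset\{z>c+2\}$. By Lemma~\ref{lem:start} and finitely many applications of Lemma~\ref{lem:step}, there is a partial solution $(g,\beta)$ whose extra critical values are less than $c$. Choose a smooth nonincreasing $\rho$, equal to $1$ on $(-\infty,c]$ and to $0$ on $[c+1,\infty)$. With one new variable $r$, put
\[
\eta=1-\ell_1(x)\rho(g),\qquad f=g+r-1+\eta\exp(-r).
\]
Then
\[
\partial_rf=1-\eta\exp(-r),\qquad \nabla_{y,w}f=\big(1-\ell_1\rho'(g)\exp(-r)\big)\nabla g,
\]
and the factor in front of $\nabla g$ is at least $1$. Now $\eta$ vanishes near the extra critical points of $g$, so the critical set of $f$ is $\Sigma\times0$. Where $\eta=1$ we have $f=g+v^2$, in the global coordinate $v=\operatorname{sgn}(r)\sqrt{r-1+\exp(-r)}$. This includes a neighborhood of $\Sigma\times0$ and everything over $\{\ell_1=0\}$.

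\emph{The function $f$ is complete.} By (b), $g$ is complete on $\supp\eta$, where its only critical points are $\Sigma\times0$. Add a properly supported multiple of $\nabla g$ to the field $X$, so that $Xg\ge1$ on $\supp\eta$ outside a proper set $C\subset\{\eta=1\}$. The derivative of $f$ along the complete field $X+\tanh(\partial_rf)\,\partial_r$ is at least $Xg+\partial_rf\tanh(\partial_rf)$. We have $\partial_rf=1$ off $\supp\eta$, and $\partial_rf=1-\exp(-r)$ on $C$. So this derivative has a positive lower bound outside $C\times[-1,1]$.

\emph{The sheaf of $f$.} Put $g^\circ=g+\log\eta$ on $\{\eta>0\}$. The set $\{f\le z\}$ meets an $r$-line in a closed half-line where $\eta=0$. Where $\eta>0$ it meets it in a compact interval, which is nonempty exactly when $g^\circ\le z$. Hence $S(f)\cong S(g^\circ)[1]$, compatibly with \eqref{eq:stab} where $\eta=1$.

Let $J$ be the cone of $P(g^\circ)\to P(g)$. It vanishes on $\{z>c+1\}$ and over $\{\ell_1=0\}$. The sheaf $F$ is supported in $\{z\ge c+2\}$, so $\Hom(F,J)=0$. By (S3), $\beta$ lifts to $\beta^\circ:F\to S(g^\circ)$. Now take a neighborhood $U'$ of $Z$ inside $\{\phi>c+2\}\cup p^{-1}(\operatorname{int}\{\ell_1=0\})$. Then $q^*J$ vanishes near $\{\phi_{U'}\le z\}$, so $\Hom(S(\phi_{U'}),J)=0$. Therefore $\beta^\circ\alpha$ still agrees with $S(\iota)$ near $Z$.

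\emph{Conclusion.} Near $\Sigma\times0$ and over $A_1$, the function $f$ is the original $\phi$ plus a nondegenerate quadratic form. Add squares until this form has signature zero, change coordinates linearly, and stabilize once more. By Proposition~\ref{prop:tame}, $f$ is now a generating function for $\Lambda$, equal to $\sigma^k\phi$ where required.

In terms of the original $F$, we have a morphism $\beta^\circ:F[k]\to S(f)$.\footnote{The identification $S(\sigma^k\phi)\cong S(\phi)[k]$ depends on an orientation convention. Changing it replaces $\beta^\circ$ by $-\beta^\circ$.} The morphism $\alpha$ induces the given marking, and $S(\iota)$ induces the tautological one. So $\beta^\circ$ carries the first marking to the second. In particular $\mu(\beta^\circ)$ is invertible. Both sheaves are microsupported in $\Lambda$, so the cone of $\beta^\circ$ has no microsupport in $\{\tau>0\}$, and $\beta^\circ$ is an isomorphism. \qed

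\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal H$ be the homotopy pullback of the other three corners of \eqref{eq:main}. Suppose given a map $\Delta^j\to\mathcal H$, with a lift of its boundary to $\GF_\Lambda(M)^*$. We must show that, after a homotopy of these data, the lift extends over $\Delta^j$. By simplicial approximation, there is a subdivision $(K,L)$ of $(\Delta^j,\partial\Delta^j)$ on which the maps $L\to\GF_\Lambda(M)^*$ and $K\to\mu\GF_\Lambda(M)^*$ are simplicial. Finitely many simplices are involved, so we may use a single fiber dimension $n$.

Embed $\Delta^j\subset\R^j\subset S^j$ and choose a retraction $S^j\to\Delta^j$. A smooth partition of unity, subordinate to the preimages of the open stars of the vertices of $K$, defines a map $r:S^j\to|K|$. Locally $r$ is a smooth map into one simplex. It preserves each simplex of $K$, and it carries a neighborhood of $|L|$ into $|L|$. On $|K|$ it is linearly homotopic to the identity through maps which preserve simplices and are smooth on each. So we may replace our data by their pullback along $r$.

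The pullback is defined over all of $M\times S^j$. Put $A=M\times|L|$. We have a semi-local generating function for the closed Legendrian $\Lambda\times S^j$. Over a neighborhood of $A$ it is the germ of a function with no extra critical points. That function is tame locally over the base, hence complete by Proposition~\ref{prop:tame}. Choose a smooth $\phi$ on $M\times S^j\times\R^n$ which represents the germ and agrees with this function near $A$. The remaining data of the map to $\mathcal H$ are, after a shift by $n/2$, precisely a sheaf for $\Lambda\times S^j$ with a marking.

Apply Theorem~\ref{thm:extension}. The restrictions of $f$ to the simplices of $K$ define a map $K\to\GF_\Lambda(M)^*$. It extends the given map on $L$ and lifts the given map to $\mu\GF_\Lambda(M)^*$. The isomorphism of marked sheaves is a homotopy, relative to $L$, between its image in $\mathcal H$ and the given map.
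\end{proof}

\appendix

\section{Tame and complete functions}\label{app:tame}

Here we prove the two assertions of Proposition~\ref{prop:tame}.

\begin{proof}[Proof that a tame function is complete]
Let $f$ be tame, with $K\subset\{|f|\le a\}$, and work over a ball in $M$. The three regions $\{f\le-a\}$, $\{|f|\le a\}\setminus K$ and $\{f\ge a\}$ are trivial bundles over the corresponding subsets of $M\times\R$. Choose trivializations, and complete metrics on their fibers $L_i$. Let $X_i$ be the field $\partial_z$ in the $i$th trivialization, and let $X'=\nabla f/|\nabla f|^2$. Then $X'-X_i$ is tangent to $L_i$.

On the $i$th region take the field $X_i+\lambda_i(X'-X_i)$. Here $\lambda_i$ has values in $[0,1]$, equals $1$ near $\{|f|=a\}$, and is supported where
\[
\|X'-X_i\|\cdot\big||f|-a\big|^{1/2}<1.
\]
These fields fit together to a smooth vertical field $X$ off $K$, with $Xf=1$. Cut it off in a neighborhood of $K$ which is proper over the base.

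Suppose a trajectory escaped to infinity in finite time. It would eventually avoid that neighborhood, and then stay in one region, with $f$ changing at unit speed. Since $|t|^{-1/2}$ is locally integrable, its projection to $L_i$ would have finite length. So it would converge, a contradiction.
\end{proof}

\begin{proof}[Proof that the stabilization of a complete function is tame]
Let $g$ be complete, with $\Phi^s$ as in Lemma~\ref{lem:complete}. The substitution $(y_{n+1},y_{n+2})=(w,w^2-t)$ turns $\sigma g$ into $g+w^3-tw$. Choose a smooth $\lambda(t)\ge0$ which vanishes for $t\le-1$ and exceeds $(1+t)^2$ for $t\ge0$. Put $s(t,w)=\lambda(t)\arctan w$, so that $\partial_w(s+w^3-tw)>0$ everywhere. Tameness is invariant under fibered diffeomorphisms, so it suffices to treat
\[
G(x,y,t,w)=g\big(\Phi^{s(t,w)}(x,y)\big)+w^3-tw.
\]

For $(x,t)$ in a compact set, $s$ and $\partial_ws$ are bounded. Hence $(x,y,t,G)$ is a proper map. Moreover $\partial_wG>0$ if $|y|$ is large, since then $G=g+s+w^3-tw$. The same holds if $y$ is bounded and $|w|$ is large, and also if $t\le-1$. So $D=\{\partial_wG=0\}$ is proper over $M\times\R_t$ and lies in $\{t\ge-1\}$.

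Fix a smooth $c:M\to(0,\infty)$. The critical points of $G$ in the variables $(y,w)$ have $t=3w^2$, and their values differ by $2w^3$ from critical values of $g(x,\cdot)$. The latter are bounded locally in $x$. So for some smooth $T\ge1$ on $M$, we have $\partial_yG\ne0$ on
\[
D'=D\cap\{|G|\le c,\ t\ge T\}.
\]
Since $D'$ is proper over $M\times\R_t$, there is a smooth $B(x,t)\ge1$ with $tB\,|\partial_yG|>2|y|\,|\partial_tG|$ on $D'$. Put
\[
\rho=|y|^2+\int_0^t t'B(x,t')\,dt'-R(x),
\]
with $R$ to be chosen. The fiberwise differentials of $G$ and $\rho$ are independent on $D'$, by the choice of $B$. Off $D$ they are independent unless $y=0$ and $t=0$, because $\partial_w\rho=0$. So within $\{|G|\le c\}$ they are dependent only on a set proper over $M$. For $R$ large, the proper map $(x,G,\rho)$ is therefore a submersion on $\{|G|\le c,\ \rho\ge0\}$.

Now let $a(x)>0$ exceed the absolute values of the critical values of $g(x,\cdot)$. Take $c=a+1$ and $K=\{|G|\le a,\ \rho\le0\}$, which is proper over $M$. By Ehresmann's theorem, $\{|G|\le a\}\setminus K$ fibers over $\{|z|\le a\}\times(0,\infty)$, hence over $\{|z|\le a\}$.

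Finally, given $(x,z)$ with $|z|\ge a(x)$, take $c>|z|$ instead. Over a neighborhood of $(x,z)$ the map $(x,G)$ is a submersion, and the coordinate vector fields lift to fields which preserve $\rho$ where $\rho\ge1$. Their flows exist by properness, and give a local trivialization.
\end{proof}

\end{document}
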